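\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathbf U}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}

\title{Winding numbers, generalized stochastic areas, and isotropic frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baudoin, Demni and Wang on the Gaussian
windings of a block determinant of the Brownian motion on $\U(n-k,k)$. The idea is
to replace the last $k$ rows of the matrix by an isotropic frame. This moves the
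winding angle by less than $k\pi$ and turns it into a linear Brownian motion. Only
It\^o's formula and L\'evy's characterization are needed. The limit theorem for the
generalized stochastic area follows as well.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the existing approaches to the asymptotic winding theorem on
$\U(n-k,k)$ and with the earlier ideas on which ours is built. The plan of the
proof and the precise statement come next.

\subsection*{Context}

Let $U_t=\begin{pmatrix} Y_t & X_t \\ W_t & Z_t\end{pmatrix}$ be a Brownian motion
on $\U(n-k,k)$, where $Z_t$ is a $k\times k$ block and $1\le k\le n-k$. The path
$t\mapsto\det Z_t$ avoids the origin. Its winding angle is closely tied to the
stochastic area swept by $w_t=X_tZ_t^{-1}$ in the non-compact Grassmann manifold.
Functionals of this kind have been treated in the following settings.

\begin{itemize}
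\item Rank one. Baudoin and Wang \cite{BW17} obtained a Gaussian limit for the
stochastic area on the complex hyperbolic space, which is the case $k=1$.

\item The compact group $\U(n)$. The same authors \cite{BW21} studied the windings
of its block determinants, for which the limit is a Cauchy law.

\item The group $\U(n-k,k)$. The Gaussian limit for the windings of $\det Z_t$ is
due to Baudoin, Demni and Wang \cite[Theorem 1.1]{BDW}; see also
\cite[Chapter 10]{Book}. They derive a stochastic differential equation for
$J=w^*w$ and then one for its eigenvalues. They exclude collisions, recognize a
Heckman--Opdam process, and use Schapira's work \cite{Sch} to show that the
eigenvalues tend to $1$. This gives a limit theorem for the area, which a
skew-product decomposition transfers to the winding angle.

\item Irreducible Hermitian symmetric spaces of non-compact type. Baudoin and Reber
\cite{BR} recently proved the central limit theorem for the area on all of them.
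Their proof also identifies a radial Heckman--Opdam process and relies on
\cite{Sch}.
\end{itemize}

Our argument makes no use of the radial process. It combines two older ideas. The
first is that Brownian motion on a non-compact symmetric space becomes simple in
horospherical coordinates \cite{MM}. In particular, the Iwasawa angle of a Brownian
motion on $PSL_2(\mathbb R)$ is a linear Brownian motion, see Franchi \cite{Fra}.
Isotropic frames, which are familiar from the study of random transfer matrices
\cite{RSB}, will play the role of these coordinates.

The second idea is that the natural rotation angles on a Hermitian Lie group differ
from one another by bounded amounts. This goes back to the theory of the
Guichardet--Wigner and Maslov cocycles \cite{GW,BG}. In the same spirit,
Bj\"orklund and Hartnick \cite{BH} prove central limit theorems for general
quasimorphisms along random walks by constructing a martingale at bounded distance.
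Their theorem does not give the value of the variance. What we add is that on
$\U(n-k,k)$ such a martingale can be written down directly, and is a Brownian
motion. No result from the works above is used in the proofs.

\subsection*{Main results}

Section \ref{Sec2} contains the one computation that is needed, namely It\^o's
formula for $\log\det(Z+RX)$, where $R$ is a constant matrix of norm at most one.
In Section \ref{Sec3} we apply it to $R=0$ and to $R=(I_k\ \ 0)$, and compare the
two outcomes. We then recover from this comparison the other two limit theorems of
\cite{BDW}, on the stochastic area and on $\int_0^t\tr(J_s)ds$. The fixed-time
Laplace transforms computed in \cite{BDW} are not considered here.

The limiting variance depends on the speed $c>0$ of the $\mathfrak u(k)$-component
$\alpha$ of the driving noise, defined by $\E|\tr\alpha_t|^2=ckt$. We treat all
speeds at once.

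\begin{theorem}\label{main}
Assume $1\le k\le n-k$, and let $(U_t)_{t\ge0}$ be a Brownian motion on $\U(n-k,k)$
with fiber speed $c$, started from any point. Then
\[
\det(Z_t)=\varrho_te^{i\theta_t}
\]
for a continuous semimartingale $\varrho\ge1$ and a continuous martingale $\theta$.
There is a standard real Brownian motion $\mathcal B$ such that, almost surely,
\begin{equation}\label{eq-coupling}
\left|\theta_t-\theta_0-\sqrt{(1+c)k}\,\mathcal B_t\right|<k\pi
\qquad\text{for all } t\ge0 .
\end{equation}
In particular, as $t\to+\infty$,
\[
\frac{\theta_t}{\sqrt t}\to\mathcal N\big(0,(1+c)k\big)
\qquad\text{in distribution.}
\]
\end{theorem}

For $c=1$ this is the limit $\mathcal N(0,2k)$ of \cite[Theorem 1.1]{BDW}, and
$c=1$ is the speed used in the last step of the proof given there. However, the
Brownian motion defined in \cite[Section 2.2]{BDW} has $c=2$. For that process the
variance should read $3k$, see Remark \ref{rem-constant}.

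\subsection*{Notations}

\begin{itemize}
\item $M^*$ is the conjugate transpose of a matrix $M$, and $\|M\|$ is its operator
norm. The principal argument is written $\Arg$.
\item Processes are adapted to a complete and right-continuous filtration.
\item It\^o and Stratonovich differentials are written $dM$ and $\circ\,dM$. For
matrix semimartingales, $dM\,dN$ has entries
$\sum_\ell d\langle M_{i\ell},N_{\ell j}\rangle$, the bracket being complex
bilinear.
\end{itemize}

\section{Brownian motion on $\U(n-k,k)$ and its block determinants}\label{Sec2}

\subsection{The indefinite unitary group and inhomogeneous coordinates}

Put $I_{n-k,k}=\mathrm{diag}(I_{n-k},-I_k)$. The group $\U(n-k,k)$ consists of the
matrices $U=\begin{pmatrix} Y & X \\ W & Z\end{pmatrix}\in\C^{n\times n}$, with
$Z\in\C^{k\times k}$, that satisfy the two equivalent relations
\begin{equation}\label{eq-group}
U^*I_{n-k,k}U=I_{n-k,k},\qquad UI_{n-k,k}U^*=I_{n-k,k}.
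\end{equation}
The first one gives $Z^*Z=I_k+X^*X$. Thus $Z$ is invertible, and the inhomogeneous
coordinate $w=XZ^{-1}$ satisfies $I_k-w^*w=(ZZ^*)^{-1}$. In particular,
\begin{equation}\label{eq-ball}
|\det Z|\ge1,\qquad \|w\|<1 .
\end{equation}

\subsection{Brownian motion on $\U(n-k,k)$}

Fix $c>0$. The driving noise is the $\mathfrak u(n-k,k)$-valued process
\[
A_t=\begin{pmatrix}\ep_t&\gamma_t\\ \gamma_t^*&\alpha_t\end{pmatrix},
\]
where $\ep,\gamma,\alpha$ are independent and are described as follows. The letters
$B,\tilde B$ stand for standard real Brownian motions, chosen independently of each
other and for each entry.
\begin{itemize}
\item The entries of $\gamma\in\C^{(n-k)\times k}$ are of the form $B+i\tilde B$.
\item The matrix $\alpha\in\C^{k\times k}$ is skew-Hermitian, with entries
$i\sqrt c\,B$ on the diagonal and $\sqrt{c/2}\,(B+i\tilde B)$ above it.
\item The block $\ep$ is a Brownian motion in $\mathfrak u(n-k)$, whose speed will
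not matter.
\end{itemize}
Any two entries of $\gamma$, equal or not, have zero bracket, and
\begin{equation}\label{eq-brackets}
d\gamma^*d\gamma=2(n-k)I_k\,dt,\qquad d\alpha\,d\alpha=-ckI_k\,dt,\qquad
\langle\im\tr\alpha\rangle_t=ckt .
\end{equation}

\begin{definition}
A Brownian motion on $\U(n-k,k)$ with fiber speed $c$ is a solution of the linear
equation $dU_t=U_t\circ dA_t$ with $U_0\in\U(n-k,k)$.
\end{definition}

Since $AI_{n-k,k}+I_{n-k,k}A^*=0$, the product $U_tI_{n-k,k}U_t^*$ is constant, so
the solution does stay in the group.

\subsection{An auxiliary lemma}

Let $R\in\C^{k\times(n-k)}$ be a constant matrix with $\|R\|\le1$, and consider the
$k$ rows
\[
(G\ \ F):=(R\ \ I_k)\,U=(W+RY\ \ \ Z+RX).
\]
By \eqref{eq-ball}, the matrix $F=(I_k+Rw)Z$ is invertible. We set $V^R=F^{-1}G$.

\begin{lemma}\label{lem}
We have
\begin{equation}\label{eq-VV}
V^R(V^R)^*=I_k-F^{-1}(I_k-RR^*)(F^{-1})^*,
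\end{equation}
and for every $t\ge0$,
\begin{equation}\label{eq-det}
\det F_t=\det F_0\,
\exp\left(k(n-k)t+\tr\alpha_t+\int_0^t\tr(V^R_s\,d\gamma_s)\right).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the second relation in \eqref{eq-group} by $(R\ \ I_k)$ on the left and by
its adjoint on the right. This gives $GG^*-FF^*=RR^*-I_k$, which is \eqref{eq-VV}.

In It\^o form, $d(G\ \ F)=(G\ \ F)\left(dA+\frac12dA\,dA\right)$. By independence,
$dA\,dA$ is block diagonal, and its lower block is
$d\gamma^*d\gamma+d\alpha\,d\alpha$. Reading the last $k$ columns and using
\eqref{eq-brackets}, we get
\[
F^{-1}dF=d\alpha+V^Rd\gamma+\left(n-k-\frac{ck}{2}\right)I_k\,dt .
\]
The entries of $\gamma$ have zero bracket with those of $\gamma$ and of $\alpha$,
so $(F^{-1}dF)^2=d\alpha\,d\alpha=-ckI_k\,dt$. Every local branch of $\log\det$ is
holomorphic, with first and second differentials $H\mapsto\tr(F^{-1}H)$ and
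$H\mapsto-\tr((F^{-1}H)^2)$. It\^o's formula for a continuous logarithm of
$\det F_t$ therefore reads
\begin{align*}
d\log\det F&=\tr(F^{-1}dF)-\frac12\tr\big((F^{-1}dF)^2\big)\\
&=\tr(d\alpha)+\tr(V^Rd\gamma)+k(n-k)\,dt. \qedhere
\end{align*}
\end{proof}

\section{Asymptotic windings and generalized stochastic areas}\label{Sec3}

\subsection{Limit theorem for the windings}

Since $k\le n-k$, we may form the matrix $Q=(I_k\ \ 0)\in\C^{k\times(n-k)}$. It
satisfies $QQ^*=I_k$, which says that the rows of $(Q\ \ I_k)$ span an isotropic
subspace for $I_{n-k,k}$. We compare $\det Z$ with $\det(Z+QX)$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq-det}, the increment on $[0,t]$ of any continuous argument of
$\det(Z+RX)$ is the local martingale
\[
M^R_t=\im\tr\alpha_t+S^R_t,\qquad\text{where}\quad
S^R_t:=\im\int_0^t\tr(V^R_s\,d\gamma_s).
\]
For $v\in\C$ we have $\im\big(v(dB+i\,d\tilde B)\big)=\im v\,dB+\re v\,d\tilde B$,
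whose bracket is $|v|^2dt$. Hence
\begin{equation}\label{eq-clock}
\langle S^R\rangle_t=\int_0^t\tr\big(V^R_s(V^R_s)^*\big)\,ds,\qquad
\langle M^R\rangle_t=ckt+\langle S^R\rangle_t .
\end{equation}

Take first $R=0$, and set $\varrho_t=|\det Z_t|$ and
$\theta_t=\Arg\det Z_0+M^0_t$. Then $\det Z_t=\varrho_te^{i\theta_t}$. The process
$\varrho$ is a continuous semimartingale by \eqref{eq-det}, and $\varrho\ge1$ by
\eqref{eq-ball}. From \eqref{eq-VV} we get $V^0(V^0)^*\le I_k$. So
$\langle\theta\rangle_t\le(1+c)kt$, and $\theta$ is a square integrable martingale.

Take next $R=Q$. Now \eqref{eq-VV} gives $V^Q(V^Q)^*=I_k$, so that
$\langle M^Q\rangle_t=(1+c)kt$. By L\'evy's characterization,
$M^Q=\sqrt{(1+c)k}\,\mathcal B$ for a standard Brownian motion $\mathcal B$.

Finally, $\det(Z+QX)=\det(I_k+Qw)\det Z$. Since $\|Qw\|<1$, the eigenvalues
$\mu_1,\dots,\mu_k$ of $I_k+Qw$ lie in the open right half-plane. Therefore
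\[
\varphi(w):=\sum_{j=1}^k\Arg\mu_j
\]
is an argument of $\det(I_k+Qw)$ that is continuous in $w$ and satisfies
$|\varphi|<k\pi/2$. It follows that $\theta_t+\varphi(w_t)$ is a continuous
argument of $\det(Z_t+QX_t)$, whence
\begin{equation}\label{eq-diff}
M^Q_t-M^0_t=\varphi(w_t)-\varphi(w_0)\in(-k\pi,k\pi).
\end{equation}
This is \eqref{eq-coupling}. Dividing by $\sqrt t$ gives the limit, because
$\mathcal B_t/\sqrt t$ is a standard Gaussian variable for every $t>0$.
\end{proof}

\begin{remark}
The bound \eqref{eq-coupling} also gives a rate. The standard Gaussian distribution
function $\Phi$ is $(2\pi)^{-1/2}$-Lipschitz, so for every $t>0$, uniformly in $n$
and in the starting point,
\[
\sup_{x\in\mathbb R}\left|
\mathbb P\left(\frac{\theta_t-\theta_0}{\sqrt{(1+c)kt}}\le x\right)-\Phi(x)\right|
\le\sqrt{\frac{\pi k}{2(1+c)t}} .
\]
\end{remark}

\begin{remark}\label{rem-constant}
In \cite[Section 2.2]{BDW} the diagonal entries of $\alpha$ are $i\sqrt2$ times
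standard Brownian motions, and $d\alpha\,d\alpha=-2kI_k\,dt$. This is the case
$c=2$, in which the fiber contributes $2k$ to the limiting variance and the area
contributes $k$. At the end of the proof of \cite[Theorem 4.5]{BDW}, the trace of
the fiber Brownian motion is instead given the law $i\sqrt t\,\mathcal N(0,k)$,
which is the case $c=1$. This accounts for the difference between $3k$ and the
value $2k$ stated there.
\end{remark}

\subsection{Limit theorems for the stochastic area and for $\int_0^t\tr(J_s)ds$}

Theorem \ref{main} is now proved. We close by showing that the two limit theorems
from which it is deduced in \cite{BDW}, namely Theorem 4.2 and Proposition 3.1
there, are themselves consequences of \eqref{eq-diff}. The generalized stochastic
area of \cite{BDW} is the Stratonovich integral along $w$ of the one-form
\[
\tr(\eta)=\frac12\tr\left[(I_k-w^*w)^{-1}(w^*dw-dw^*\,w)\right].
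\]
A short computation, given in the appendix, shows that
\begin{equation}\label{eq-area}
\int_{w[0,t]}\tr(\eta)=iS^0_t .
\end{equation}

\begin{corollary}
Let $J=w^*w$. As $t\to+\infty$,
\[
\frac1{i\sqrt t}\int_{w[0,t]}\tr(\eta)\to\mathcal N(0,k)\ \text{ in distribution},
\qquad
\frac1t\int_0^t\tr(J_s)\,ds\to k\ \text{ almost surely}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq-clock}, the process $S^Q/\sqrt k$ is a standard Brownian motion. By
\eqref{eq-diff}, the local martingale $D=S^Q-S^0=M^Q-M^0$ is bounded by $k\pi$.
This proves the first limit, and shows that
$\E\langle D\rangle_\infty\le k^2\pi^2$.

Next, \eqref{eq-VV} gives $\tr(V^0(V^0)^*)=k-\tr((ZZ^*)^{-1})=\tr J$, so that
$\langle S^0\rangle_t=\int_0^t\tr(J_s)ds$. The triangle inequality for the seminorm
$\langle\cdot\rangle_t^{1/2}$ then yields, almost surely,
\[
\left|\left(\int_0^t\tr(J_s)\,ds\right)^{1/2}-\sqrt{kt}\,\right|
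\le\langle D\rangle_\infty^{1/2}<\infty ,
\]
and the second limit follows.
\end{proof}

\section{Appendix: the stochastic area as an It\^o integral}

We verify \eqref{eq-area}, which is not used in the proof of Theorem \ref{main}.
From $dX=X\circ d\alpha+Y\circ d\gamma$ and $dZ=Z\circ d\alpha+W\circ d\gamma$, the
Stratonovich chain rule gives
\[
dw=(Y-wW)(\circ\,d\gamma)Z^{-1},\qquad
d\log\det Z=\tr(d\alpha)+\tr(Z^{-1}W\circ d\gamma).
\]
The first relation in \eqref{eq-group} contains $X^*Y=Z^*W$ and $X^*X=Z^*Z-I_k$,
so that $X^*(Y-wW)=Z^{-1}W$. Since $(I_k-w^*w)^{-1}w^*=ZZ^*w^*=ZX^*$, we obtain
\[
\tr\left[(I_k-w^*w)^{-1}w^*\circ dw\right]=\tr(Z^{-1}W\circ d\gamma)
=d\log\det Z-\tr(d\alpha).
\]
The form $\tr(\eta)$ is $i$ times the imaginary part of the left-hand side. Its
integral on $[0,t]$ is therefore $i(M^0_t-\im\tr\alpha_t)=iS^0_t$.

\end{document}
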